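# A short proof of the optimal-scale local law for $A+UBU^*$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bao, Erdős and Schnelli that the resolvent of $A+UBU^*$ is described by the free additive convolution down to the optimal scale in the bulk. The probabilistic part is one integration by parts along plane rotations. It needs no a priori estimate, and it treats diagonal and off-diagonal entries, and unitary and orthogonal $U$, together. Stability of the subordination equations follows from the theorems of Schwarz and Hurwitz. The proof also replaces the $N^\varepsilon$ losses by logarithms.

## 1. Introduction

### The theorem

For a probability measure $\mu$ on $\mathbb R$ and $w$ in the upper half-plane $\mathbb C^+$, put
$$m_\mu(w)=\int\frac{d\mu(x)}{x-w},\qquad h_\mu(w)=-\frac1{m_\mu(w)}-w .$$
Let $A=\operatorname{diag}(a_i)$ and $B=\operatorname{diag}(b_i)$ be sequences of deterministic real $N\times N$ matrices, with empirical spectral distributions $\mu_A,\mu_B$. We write $m_A=m_{\mu_A}$, $h_A=h_{\mu_A}$, and so on.

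The free convolution is characterized by its subordination functions ([6, Theorem 4.1], [10, Theorem 2.1]). These are analytic maps $\omega_A,\omega_B:\mathbb C^+\to\mathbb C^+$ with
$$m_{\mu_A\boxplus\mu_B}(z)=m_A(\omega_B(z))=m_B(\omega_A(z))=\frac1{z-\omega_A(z)-\omega_B(z)}.\tag{1}$$
They exist for every pair of probability measures. We assume the following.

**(H1)** $\mu_A\to\mu_\alpha$ and $\mu_B\to\mu_\beta$ weakly. The limits are compactly supported, neither is a point mass, and at least one is supported at more than two points.

**(H2)** $\mathcal I$ is a compact interval, and for each $E\in\mathcal I$ the limit $\lim_{\eta\downarrow0}m_{\mu_\alpha\boxplus\mu_\beta}(E+\mathrm i\eta)$ exists and lies in $\mathbb C^+$.

The *regular bulk* of [1, §2.1] is an open set on which $\mu_\alpha\boxplus\mu_\beta$ has a strictly positive real-analytic density. Every compact interval in it therefore satisfies (H2).

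Let $U$ be Haar distributed on $U(N)$ or on $O(N)$, and set
$$Y=UBU^*,\qquad H=A+Y,\qquad G=(H-z)^{-1},\qquad z=E+\mathrm i\eta .$$
We write $\langle M\rangle=N^{-1}\operatorname{Tr}M$ and $\|M\|_{\max}=\max_{i,j}|M_{ij}|$. The Euclidean norm of a vector $x$ is $|x|$.

**Theorem 1.** *Assume (H1) and (H2). For every $D>0$ there is a constant $C$ such that, for large $N$, with probability at least $1-N^{-D}$,*
$$\max_{i,j}\Big|G_{ij}(z)-\frac{\delta_{ij}}{a_i-\omega_B(z)}\Big|\le C\sqrt{\frac{\log N}{N\eta}}\tag{2}$$
*simultaneously for all $E\in\mathcal I$ and $C(\log N)/N\le\eta\le1$.*

Averaging the diagonal entries and using (1) gives the same bound for $|\langle G\rangle-m_{\mu_A\boxplus\mu_B}|$. So Theorem 1 contains all three estimates of the main theorem of [1] (Theorem 2.5 there), which have error $N^\varepsilon/\sqrt{N\eta}$ for $\eta\ge N^{-1+\gamma}$.

It also gives delocalization. If $u$ is a unit eigenvector with eigenvalue $\lambda\in\mathcal I$, then $|u_i|^2\le\eta\operatorname{Im}G_{ii}(\lambda+\mathrm i\eta)$. By (2) and Lemma 4(a) below, $\|u\|_\infty=O(\sqrt{(\log N)/N})$.

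The introduction of [1] makes the standing assumption that $\|A\|$ and $\|B\|$ are bounded. Sections 2–4 give the complete proof in that setting. Section 5 is a supplement that removes this assumption.

### Previous work

Pastur and Vasilchuk [16] derived the global law by a resolvent method from the invariance of Haar measure. Local laws based on concentration of measure were proved by Kargin on the scales $(\log N)^{-1/2}$ and $N^{-1/7}$ [13, 14], and by Bao, Erdős and Schnelli on the scale $N^{-2/3}$ [2].

The optimal scale was reached in [1]. That proof splits a Householder reflection off $U$, approximates it using a Gaussian vector, proves partial concentration, and solves a system for two auxiliary quantities. It takes stability from [2] and an initial estimate from [14]. Off-diagonal entries and the orthogonal group need further arguments.

Later papers obtained the averaged error $N^\varepsilon/(N\eta)$ [3] and treated regular edges [5]. We do not address those results. The simplest earlier approach to the entrywise law that I know is that of [4, 5]. It replaces partial concentration by recursive moment estimates, but keeps the Householder decomposition, the auxiliary quantities and a separate stability analysis.

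### What is new

The main new step is Proposition 2. It is a sub-Gaussian bound, with no a priori assumption on $G$, for the entries of
$$K=\langle G\rangle\,YG-\langle YG\rangle\,G$$
after normalization by the size of $G$.

Up to a small error, $K_{ij}$ is the divergence of a vector field that involves only rotations in the coordinate planes containing $e_i$. Along these rotations the gradient of a resolvent entry has size $\eta^{-1/2}$, whereas its full gradient has size $\eta^{-1}$. This gain yields the optimal scale.

As a result, we need no decomposition of Haar measure, no Gaussian approximation and no auxiliary system. The continuity argument becomes deterministic and starts from a trivial bound. No estimate from [1–5] or [14] is used.

Several ingredients are borrowed.

- The identity $\mathbb EK=0$ for unitary $U$ is from [16].
- The approximate subordination functions of Section 4 are those of [1].
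- Recursive moment estimates appear in [12, 15] and are close to Chatterjee's use of Stein's method [9].
- The fixed-point view of subordination is due to Belinschi and Bercovici [6]. See [7, 8] for continuity of these fixed points and for the exceptional two-point case.
- Lemma 4 is a variant of the stability theorem of [2], with a soft proof.
- Continuity in $\eta$ goes back to Erdős, Schlein and Yau [11].

### Conventions

In Sections 2–4, fix $L\ge1$ with $\|A\|,\|B\|\le L$ and $\mathcal I\subset[-L,L]$. Put
$$\mathcal S=\{E+\mathrm i\eta:\ E\in\mathcal I,\ 0<\eta\le3L\},\qquad \psi=\sqrt{\frac{\log N}{N\eta}} .$$
Constants never depend on $N$, $z$, $U$, the matrix indices or the exponent $p$.

## 2. One integration by parts

Let $\Gamma$ be the $\ell^{2N}$ norm of the vector with coordinates $1$ and $G_{rs}$:
$$\Gamma=\Big(1+\sum_{r,s}|G_{rs}|^{2N}\Big)^{1/(2N)} .$$
This is a smooth function of $U$. In dimension at most $4^N$, the $\ell^{2N}$ norm lies between the maximum norm and twice the maximum norm. Hence
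$$\max(1,\|G\|_{\max})\le\Gamma\le2\max(1,\|G\|_{\max}),$$
and $\Gamma$ is a $2$-Lipschitz function of $G$ with respect to $\|\cdot\|_{\max}$.

**Proposition 2.** *There is $C=C(L)$ such that for all $z\in\mathcal S$, all $i,j$ and all integers $p\ge1$,*
$$\mathbb E\,\Big|\frac{K_{ij}}{\Gamma^2}\Big|^{2p}\le\Big(\frac{Cp}{N\eta}\Big)^p .$$

*Proof.* Put $\rho=\sqrt{\Gamma/\eta}$, and note that $\rho\ge(3L)^{-1/2}$. Since $GG^*=G^*G=(G-G^*)/(2\mathrm i\eta)$, every row and column of $G$ has norm at most $\rho$. Moreover,
$$YG=I-(A-z)G,\qquad GY=I-G(A-z),\tag{3}$$
and $A-z$ is diagonal and bounded. Therefore
$$G,\ YG,\ GY\ \text{ have entries }O(\Gamma),\text{ and rows and columns of norm }O(\rho).\tag{4}$$

Fix $i,j$. For $1\le k\le N$ let $X_k=e_ke_i^{\mathsf T}-e_ie_k^{\mathsf T}$. For a smooth function $F$ of $U$, define
$$\partial_kF(U)=\frac d{dt}\Big|_{t=0}F(e^{tX_k}U),\qquad \nabla F=(\partial_1F,\dots,\partial_NF).$$
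The rotation $e^{tX_k}$ belongs to both $O(N)$ and $U(N)$. So in both cases $\mathbb E\,\partial_kF=0$, by invariance of Haar measure.

We have $\partial_kY=X_kY-YX_k$, and hence $\partial_kG=GYX_kG-GX_kYG$. In coordinates,
$$\partial_kG_{rs}=(GY)_{rk}G_{is}-G_{rk}(YG)_{is}+G_{ri}(YG)_{ks}-(GY)_{ri}G_{ks}.\tag{5}$$

We use (5) twice. First, as a vector indexed by $k$, each term is an entry times a row or a column. By (4),
$$|\nabla G_{rs}|\le C\Gamma\rho\qquad\text{for all }r,s.\tag{6}$$
Second, set $r=k$ and $s=j$, and sum over $k$. The first two terms give $-NK_{ij}$. The last two give $O(\rho^2)$, by (4) and Cauchy–Schwarz. Thus
$$K_{ij}=-\frac1N\sum_k\partial_kG_{kj}+O\Big(\frac{\rho^2}N\Big).\tag{7}$$
Multiply (7) by a smooth function $\phi$ and use $\mathbb E\,\partial_k(G_{kj}\phi)=0$. Since $|\sum_kG_{kj}\partial_k\phi|\le\rho|\nabla\phi|$, we obtain
$$|\mathbb E\,K_{ij}\phi|\le\frac CN\,\mathbb E\big[\rho|\nabla\phi|+\rho^2|\phi|\big].\tag{8}$$

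Now let $Z=K_{ij}/\Gamma^2$. By (3) and (6), each of the four factors in
$$K_{ij}=\langle G\rangle(YG)_{ij}-\langle YG\rangle G_{ij}$$
is $O(\Gamma)$ and has gradient of norm $O(\Gamma\rho)$. The Lipschitz property of $\Gamma$, applied along each real unit direction, gives $|\nabla\Gamma|\le2\max_{r,s}|\nabla G_{rs}|\le C\Gamma\rho$. Hence
$$|Z|\le C,\qquad|\nabla\bar Z|=|\nabla Z|\le C\rho .$$
Take $\phi=\Gamma^{-2}Z^{p-1}\bar Z^p$. Then $K_{ij}\phi=|Z|^{2p}$, and
$$|\phi|\le C\,\Gamma^{-2}|Z|^{2p-2},\qquad|\nabla\phi|\le Cp\,\rho\,\Gamma^{-2}|Z|^{2p-2}.$$
Since $\rho^2\Gamma^{-2}\le1/\eta$, inequality (8) gives
$$\mathbb E|Z|^{2p}\le\frac{Cp}{N\eta}\,\mathbb E|Z|^{2p-2}.\tag{9}$$
Iterating (9) proves the proposition. ∎

The matrix $U^*HU=B+U^*AU$ is a model of the same kind, with $A$ and $B$ exchanged. Denote its versions of $G,K,\Gamma$ by $\hat G=U^*GU$, $\hat K$, $\hat\Gamma$.

**Corollary 3.** *For every $D>0$ there is $C$ such that, for large $N$, on an event $\Omega$ of probability at least $1-N^{-D}$,*
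$$\|K\|_{\max}\le C\Gamma^2\psi,\qquad\|\hat K\|_{\max}\le C\hat\Gamma^2\psi\qquad\text{for all }z\in\mathcal S\text{ with }\eta\ge1/N.\tag{10}$$

*Proof.* By Markov's inequality, $|Z|\le e\sqrt{Cp/(N\eta)}$ outside an event of probability at most $e^{-2p}$. Take $p=\lceil(D+5)\log N\rceil$. Apply a union bound over both models, all $i,j$, and an $N^{-3}$-net of spectral parameters. This involves $O(N^8)$ events.

Since $\|dG/dz\|\le N^2$, the function $Z$ is $O(N^2)$-Lipschitz in $z$. Passing from the net to all $z$ therefore costs $O(1/N)$, which is $O(\psi)$. ∎

The rest of the proof is deterministic.

## 3. Stability

Equation (1) gives
$$\omega_A=z+h_A(\omega_B),\qquad\omega_B=z+h_B(\omega_A).$$
The subordination functions $\omega_\alpha,\omega_\beta$ of the limiting measures satisfy the analogous equations. We use three elementary facts.

- By Cauchy–Schwarz, $|m_\mu(w)|^2\le\operatorname{Im}m_\mu(w)/\operatorname{Im}w$. Hence $\operatorname{Im}h_\mu\ge0$, with strict inequality unless $\mu$ is a point mass.
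- Weak convergence implies that $m_A\to m_\alpha$ and $h_A\to h_\alpha$ locally uniformly on $\mathbb C^+$, and likewise for $B$.
- By the Schwarz lemma, an analytic self-map $f$ of $\mathbb C^+$ other than the identity has at most one fixed point, and $f'\ne1$ there.

**Lemma 4.** *(a) There is a compact subset of $\mathbb C^+$ that contains $\omega_A(z)$ and $\omega_B(z)$ for all $z\in\mathcal S$ and all large $N$.*

*(b) For each compact $\mathcal C\subset\mathbb C^+$ there is $C$ such that, for large $N$, all $z\in\mathcal S$ and all $w_A,w_B\in\mathcal C$,*
$$|w_A-\omega_A(z)|+|w_B-\omega_B(z)|\le C\big(|z+h_A(w_B)-w_A|+|z+h_B(w_A)-w_B|\big).$$

*Proof.* By symmetry it suffices to treat $\omega_B$. Consider the analytic self-maps of $\mathbb C^+$
$$f_{N,z}(w)=z+h_B(z+h_A(w))\quad(z\in\mathcal S),\qquad f_z(w)=z+h_\beta(z+h_\alpha(w))\quad(z\in\overline{\mathcal S}).$$
The point $\omega_B(z)$ is fixed by $f_{N,z}$.

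*Step 1: $f_z$ is not the identity.* Otherwise both $z+h_\alpha$ and $z+h_\beta$ attain equality in the Schwarz–Pick inequality, so both are Möbius maps. Then $m_\alpha(w)=-1/(w+h_\alpha(w))$ is rational with at most two poles, and so is $m_\beta$. Both measures are then supported at no more than two points, contrary to (H1).

*Step 2: $f_z$ has a fixed point in $\mathbb C^+$.* If $\operatorname{Im}z>0$, it is $\omega_\beta(z)$. For $E\in\mathcal I$, let $z=E+\mathrm i\eta$ with $\eta\downarrow0$. By (1) and (H2), the sum $\omega_\alpha+\omega_\beta$ converges to a point of $\mathbb C^+$. So along a sequence one summand has imaginary part at least some $c>0$.

Suppose this summand is $\omega_\beta$. Because $\mu_\alpha$ has compact support, $h_\alpha$ has a finite limit at infinity, and so it is bounded on $\{\operatorname{Im}w\ge c\}$. Hence $\omega_\alpha=z+h_\alpha(\omega_\beta)$ stays bounded, and therefore so does $\omega_\beta$. Along a subsequence,
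$$\omega_\beta\to v\in\mathbb C^+,\qquad\omega_\alpha\to u=E+h_\alpha(v)\in\mathbb C^+,\qquad v=E+h_\beta(u).$$
If the summand is $\omega_\alpha$, the symmetric argument gives the same conclusion. In either case $f_E(v)=v$.

*Step 3: compactness.* Take any sequence of values $N\to\infty$ and points $z_N\in\mathcal S$ with $z_N\to z\in\overline{\mathcal S}$. Then $f_{N,z_N}\to f_z$ locally uniformly. By Steps 1 and 2, the function $f_z(w)-w$ has exactly one zero $v$ in $\mathbb C^+$, and this zero is simple.

By Hurwitz's theorem, the maps $f_{N,z_N}$ have fixed points converging to $v$. For large $N$ they are not the identity, so their fixed points are unique. Thus $\omega_B(z_N)\to v$. It follows that
$$\frac{f_{N,z_N}(w)-w}{w-\omega_B(z_N)}\longrightarrow\frac{f_z(w)-w}{w-v}$$
locally uniformly on $\mathbb C^+$. (The singularities are removable, and convergence near $v$ follows from the maximum principle.) The limit has no zeros, so its modulus is bounded below on $\mathcal C$.

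Every sequence in $\mathcal S$ has a subsequence converging in $\overline{\mathcal S}$. Arguing by contradiction, we obtain (a), and also, for large $N$,
$$|w-\omega_B(z)|\le C|f_{N,z}(w)-w|\qquad(w\in\mathcal C,\ z\in\mathcal S).$$
Finally,
$$|f_{N,z}(w_B)-w_B|\le|h_B(z+h_A(w_B))-h_B(w_A)|+|z+h_B(w_A)-w_B| .$$
For large $N$, both $z+h_A(w_B)$ and $w_A$ lie in a fixed compact subset of $\mathbb C^+$. On that set the functions $h_B$ are uniformly Lipschitz. This proves (b). ∎

## 4. Proof of Theorem 1 for bounded $A$ and $B$

Fix an outcome in $\Omega$. Let $m=\langle G\rangle=\langle\hat G\rangle\in\mathbb C^+$, and define
$$w_A=z-\frac{\langle AG\rangle}m,\qquad w_B=z-\frac{\langle YG\rangle}m .$$
From (3) and its analogue for $\hat G$ we get the exact identities
$$\frac1m=z-w_A-w_B,\qquad(A-w_B)G=I-\frac Km,\qquad(B-w_A)\hat G=I-\frac{\hat K}m.\tag{11}$$
Set
$$\Theta(z)=\max\Big\{\Gamma,\ \hat\Gamma,\ |w_A|,\ |w_B|,\ \frac1{(\operatorname{Im}w_A)_+},\ \frac1{(\operatorname{Im}w_B)_+}\Big\}.$$
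This is a continuous function from $\mathcal S$ to $[1,\infty]$.

*Step 1: the top of $\mathcal S$.* Let $\eta=3L$. Every eigenvalue of $H$ is within $\eta$ of $E$, so $\operatorname{Im}m\ge1/(2\eta)$. Also $|\langle AG\rangle|,|\langle YG\rangle|\le L/\eta$. Hence $|w_A-z|,|w_B-z|\le2L$. Since $\Gamma,\hat\Gamma\le2$, we get $\Theta\le6L$.

By Lemma 4(a), we can fix a constant $R\ge7L$ such that, on $\mathcal S$ and for large $N$,
$$|\omega_A|,\,|\omega_B|\le R/4,\qquad\operatorname{Im}\omega_A,\,\operatorname{Im}\omega_B\ge4/R.\tag{12}$$

*Step 2: a bound on $\Theta$ implies the local law.* Suppose that $\Theta(z)\le2R$ and $\eta\ge1/N$. Constants may now depend on $R$. By (11), $1/m$ is bounded. Then (10) and (11) give
$$G_{ij}=\frac{\delta_{ij}-K_{ij}/m}{a_i-w_B}=\frac{\delta_{ij}}{a_i-w_B}+O(\psi).\tag{13}$$
Averaging the diagonal entries yields $m=m_A(w_B)+O(\psi)$. The points $w_A,w_B$ lie in a fixed compact subset of $\mathbb C^+$, so $1/m_A(w_B)$ is bounded too. By (11),
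$$z+h_A(w_B)-w_A=\frac1m-\frac1{m_A(w_B)}=O(\psi).$$
The same argument for $\hat G$ gives $z+h_B(w_A)-w_B=O(\psi)$. Apply Lemma 4(b), and substitute the result into (13) and its analogue for $\hat G$. For some constant $C_1\ge1$,
$$|w_A-\omega_A|+|w_B-\omega_B|+\|G-(A-\omega_B)^{-1}\|_{\max}+\|\hat G-(B-\omega_A)^{-1}\|_{\max}\le C_1\psi.\tag{14}$$

*Step 3: continuity.* Consider the rectangle
$$E\in\mathcal I,\qquad (RC_1)^2\,\frac{\log N}N\le\eta\le3L .$$
There $C_1\psi\le1/R$. If $\Theta\le2R$ at a point of this rectangle, then (12) and (14) show that $\Theta\le R$ at that point. So $\Theta$ takes no value in $(R,2R]$ on the rectangle.

By Step 1, $\Theta\le R$ on the top side. By continuity, $\Theta\le R$ on the whole rectangle. Hence (14) holds throughout it, and (2) follows. ∎

## 5. Supplement: removing the norm bound

We now assume only (H1) and (H2). Choose $L\ge1$ so that $(-L,L)$ contains $\mathcal I$ and the supports of $\mu_\alpha,\mu_\beta$. Lemma 4 did not use the norm bound, so only Sections 2 and 4 need changes.

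**The large eigenspaces are nearly orthogonal.** Let $P$ and $Q$ be the coordinate projections onto $\{i:|a_i|>L\}$ and $\{i:|b_i|>L\}$. Their ranks are $o(N)$. Let $\theta$ be the Schatten $2N$-norm of $PUQ$, so that $\|PUQ\|\le\theta\le2\|PUQ\|$.

The unit spheres of the ranges of $P$ and $Q$ (real spheres in the orthogonal case) have $\frac14$-nets of size $e^{o(N)}$. We have $\|PUQ\|\le2\max|x^*Uy|$, with the maximum over these nets. Since $Uy$ is uniform on the sphere, $\mathbb P(|x^*Uy|>\frac1{16})\le Ce^{-cN}$. Hence $\theta\le\frac14$ outside an event of exponentially small probability.

Suppose $\theta\le\frac12$. For any vector $x$, the vectors $u=PAx$ and $v=UQU^*Yx$ satisfy
$$\tfrac12(|u|^2+|v|^2)\le|u+v|^2\le(|Hx|+2L|x|)^2 .$$
Thus $|Ax|+|Yx|\le C(|Hx|+|x|)$. Taking $x=Gy$ and $x=G^*y$, we find that the columns of $YG$ and the rows of $GY$ have norm $O(\rho)$, and that
$$\|AG\|,\ \|YG\|,\ \|GY\|\le C/\eta.\tag{15}$$

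**Changes to Section 2.** Include $\langle YG\rangle$ as one more coordinate of the vector defining $\Gamma$. Let $\eta\ge1/N$, put $\tau=1+|a_i|$, and work on $\{\theta\le\frac12\}$.

By (3), the $i$th row of $YG$ and the $i$th column of $GY$ have entries $O(\tau\Gamma)$ and norm $O(\tau\rho)$. Together with the preceding bounds, this covers every factor in (5). Hence (6) holds with right side $C\tau\Gamma\rho$, and (7) holds with error $O(\tau\rho^2/N)$.

For the new coordinate, direct differentiation gives
$$\partial_k\langle YG\rangle=\frac{M_{ik}-M_{ki}}N,\qquad M=YG-(YG)^2-GY+(GY)^2 .$$
By (15), the $i$th row and column of $M$ have norm $O(\tau\rho/\eta)$. Thus $|\nabla\langle YG\rangle|\le C\tau\rho$. Consequently each of
$$\Gamma,\quad\langle G\rangle,\quad(YG)_{ij}/\tau,\quad\langle YG\rangle,\quad G_{ij}/\tau$$
is $O(\Gamma)$ and has gradient of norm $O(\tau\Gamma\rho)$.

Let $\chi$ be a fixed smooth function of $\theta$, equal to $1$ for $\theta\le\frac14$ and to $0$ for $\theta\ge\frac12$. It is smooth in $U$. Also $|\nabla\chi|\le C$, because $\sum_ky_kX_k$ has Schatten norm at most $2$ for every real unit vector $y$. Put
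$$Z=\frac{\chi K_{ij}}{\tau\Gamma^2},\qquad\phi=\frac{\chi}{\tau\Gamma^2}\,Z^{p-1}\bar Z^p .$$
Then $|Z|\le C$ and $|\nabla Z|\le C\tau\rho$. Integration by parts gives
$$\mathbb E|Z|^{2p}\le\frac CN\,\mathbb E\big[\rho|\nabla\phi|+\tau\rho^2|\phi|\big]\le\frac{Cp}{N\eta}\,\mathbb E|Z|^{2p-2},$$
which is (9) again.

By (15), $Z$ is still $O(N^2)$-Lipschitz in $z$. The proof of Corollary 3 now gives an event of probability at least $1-N^{-D}$ on which $\theta\le\frac14$ and
$$|K_{ij}|\le C(1+|a_i|)\Gamma^2\psi,\qquad|\hat K_{ij}|\le C(1+|b_i|)\hat\Gamma^2\psi$$
for all $i,j$ and all $z\in\mathcal S$ with $\eta\ge1/N$.

**Changes to Section 4.** There are three.

1. At $\eta=3L$, the rank bounds and (15) give $|\langle AG\rangle|,|\langle YG\rangle|\le L/\eta+o(1)$. So Step 1 gives $\Theta\le7L$ for large $N$.
2. Estimate (13) is unchanged, because $(1+|a_i|)/|a_i-w_B|$ is bounded when $\Theta\le2R$.
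3. By (14), the new coordinate $\langle YG\rangle=(z-w_B)m$ of $\Gamma$ is within $O(\psi)$ of $(z-\omega_B)m_A(\omega_B)$. By Lemma 4(a), the latter is bounded independently of $R$. Choose $R$ so that its modulus is at most $R/4$, and then choose $C_1$ so that the error is at most $C_1\psi$.

The same changes apply to $\hat G$ and $\hat\Gamma$. Step 3 then holds as written, which proves Theorem 1 without the norm bound. ∎
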